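\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Thresholds, explicit barriers and fragmentation in bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the bistable equation $\partial_tu=\partial_{xx}u+f(u)$ on the line, starting from $\alpha$ times the indicator function of an interval. Alfaro, Du, Hamel and Roques proved that the critical length for propagation has a positive limit as $\alpha\to+\infty$ if $f(s)\le-A(s-1)^p$ for $s>1$, with either $p>3$, or $2<p\le3$ and $A$ large. We give a short proof of this theorem, which consists in comparing the solution with two power functions and one Gaussian. The proof works for every $p>1$ when $A$ is large, and a change in the Gaussian covers $p=3$ for every $A>0$. This answers two questions of these authors. We then shorten the proofs of their results on the vanishing of the limit and on the favourable effect of fragmentation. As a consequence, the mass concentration principle fails in a strong sense for the usual cubic nonlinearity.
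\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec1}

We study the fate, as $t\to+\infty$, of the bounded solution of
\begin{equation}\label{pde}
\begin{cases}
\partial_tu=\partial_{xx}u+f(u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $0\le u_0\in L^\infty(\R)$ is attained in $L^1_{loc}(\R)$. The function $f:[0,+\infty)\to\R$ is always locally Lipschitz continuous and differentiable at $0$. We call it bistable if, for some $\theta\in(0,1)$,
\begin{equation}\label{bist}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad \displaystyle\int_0^1f(s)\,ds>0,\\[8pt]
f<0\ \text{ in }(0,\theta)\cup(1,+\infty),\qquad f>0\ \text{ in }(\theta,1).
\end{array}\right.
\end{equation}
The solution is then classical for $t>0$, with values between $0$ and $\max(1,\|u_0\|_{L^\infty(\R)})$. The number
\[
\gamma:=\sup_{0<s\le1}\frac{f(s)}s\in(0,+\infty)
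\]
depends only on $f|_{[0,1]}$, and $f(s)\le\gamma s$ for all $s\ge0$. We say that $u$ \emph{goes extinct} if $u(t,\cdot)\to0$ uniformly, and that it \emph{propagates} if $u(t,\cdot)\to1$ locally uniformly, as $t\to+\infty$.

For $\alpha,L>0$, let $u^L_\alpha$ be the solution with $u_0=\alpha\one_{(-L/2,L/2)}$. Extinction for small data and propagation for large data go back to \cite{AW,FM,Kan}. The transition between the two is sharp, by the work of Zlato\v s for $\alpha\le1$ and of Du and Matano in general.

\begin{theorem}[Zlato\v s \cite{Z}, Du, Matano \cite{DM}]\label{th:known}
Assume \eqref{bist} and let $\alpha>\theta$. There is $L^*(\alpha)\in(0,+\infty)$ such that $u^L_\alpha$ goes extinct for $L<L^*(\alpha)$, converges to a positive steady state vanishing at $\pm\infty$ for $L=L^*(\alpha)$, and propagates for $L>L^*(\alpha)$.
\end{theorem}

Estimates of $L^*(\alpha)$ for $\alpha$ close to $\theta$ can be found in \cite{ADF}. We are interested in the opposite regime. By comparison, $L^*$ is non-increasing, so that
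\[
L_\infty:=\lim_{\alpha\to+\infty}L^*(\alpha)\in[0,+\infty)
\]
exists. This limit was introduced by Alfaro, Du, Hamel and Roques \cite{ADHR}. Our main purpose is to give a simpler proof of their theorem on the positivity of $L_\infty$, on which their examples of favourable fragmentation rest. We also reprove the companion results. Apart from Theorem~\ref{th:known}, which defines $L^*$, we use only the comparison principle and the heat kernel.

\subsection{Large-amplitude asymptotics}

The first result says that, under strong absorption, no amplitude can make up for a narrow support.

\begin{theorem}\label{th:pos}
Assume \eqref{bist} and that, for some $p>1$ and $A>0$,
\begin{equation}\label{upper}
f(s)\le-A\,(s-1)^p\quad\text{for all }s>1.
\end{equation}
Then $L_\infty>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p\ge3$;
\item[(ii)] $p>1$ and $\displaystyle A>A^*:=\frac{128\,(p+1)\,e^{2\gamma}}{(p-1)^2\,\theta^2}$.
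\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.4]{ADHR}, which is (i) for $p>3$ and (ii) for $2<p\le3$, with some $A^*$ depending only on $p$ and $f|_{[0,1]}$.

The proof in \cite{ADHR} bounds $u^L_\alpha$ by a function $B(t)$ which is singular at $t=0$, and takes $B$ as a boundary value at the edge of the initial support. The representation formula on a half-line then gives an $L^1$ estimate involving $\int_0^tB(s)(t-s)^{-1/2}ds$. This integral, which is finite only for $p>2$, is studied in two regimes, and a small-mass criterion concludes.

We avoid the singular boundary value by stepping away from the support. On the top and on the sides of the box $[0,L^2]\times[-L,L]$, the solution is below a \emph{constant} which does not depend on $\alpha$. A Gaussian which exceeds this constant in the box dominates the solution outside it. This gives directly, for all $\alpha>0$ and $0<L<1$,
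\begin{equation}\label{key}
\|u^L_\alpha(1,\cdot)\|_{L^\infty(\R)}\le2e^\gamma L\left[1+\left(\frac{8\,(p+1)}{(p-1)^2A\,L^2}\right)^{\frac1{p-1}}\right],
\end{equation}
and both parts of \cite[Theorem~1.4]{ADHR} can be read off from \eqref{key}. No representation formula, singular integral or $L^1$ estimate is needed.

The barriers themselves are classical. The spatially constant one and the linear bound at time $1$ are also used in \cite{ADHR}. The stationary one is that of Keller \cite{Kel} and Osserman \cite{Oss}. For $\partial_tu=\Delta u-u^p$ in $\R^N$, universal bounds away from an initial singularity are due to Brezis and Friedman \cite{BF}, who showed that point singularities are removable when $p\ge1+2/N$. Part (i) is a counterpart of this fact. Much finer, capacitary, upper bounds for that equation were obtained by Marcus and V\'eron \cite{MV}. Gaussian comparison functions with an adjusted variance, which we use for $p=3$, are a standard tool for it as well, see for instance \cite{GKS}.

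The second result concerns weak absorption.

\begin{theorem}\label{th:zero}
Assume \eqref{bist} and that, for some $p\in[0,3)$ and $a>0$,
\begin{equation}\label{lower}
f(s)\ge-a\,s^p\quad\text{for all }s>1.
\end{equation}
If $p>1$, assume also that $a<a_*$, where $a_*>0$ is a constant depending only on $p$ and $f|_{[0,1]}$. Then $L_\infty=0$ and, more precisely,
\[
0<\liminf_{\alpha\to+\infty}\alpha L^*(\alpha)\le\limsup_{\alpha\to+\infty}\alpha L^*(\alpha)<+\infty.
\]
\end{theorem}

This contains \cite[Theorem~1.5]{ADHR}, where the rate $1/\alpha$ is obtained for $p\le1$. For $1<p<3$, the proof given there relies on the very singular solution of Brezis, Peletier and Terman \cite{BPT}. We only insert the linear upper bound into the absorption term, a device familiar from large-time asymptotics (compare \cite{GV}), and this treats all $p\in[0,3)$ at once.

Theorem~\ref{th:pos} answers the two questions at the end of \cite[Section~1.1]{ADHR}. Indeed, fix $f|_{[0,1]}$ and let $f(s)=-a(s-1)^p$ for $s>1$, so that \eqref{lower} holds.
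\begin{enumerate}
\item[-] \emph{The range $1<p\le2$.} One has $L_\infty>0$ for $a>A^*$. Thus the smallness of $a$ cannot be dropped from Theorem~\ref{th:zero}.
\item[-] \emph{The exponent $p=3$.} One has $L_\infty>0$ however small $a$ is. Thus Theorem~\ref{th:zero} does not extend to $p=3$.
\end{enumerate}

\subsection{The effect of fragmentation}

The influence of the shape of the initial support was studied in \cite{GRH,AHR}. When $L_\infty>0$, a fragmented support can do better than an interval of the same measure. For $0<R_1<R_2$ and an integer $n\ge1$, set
\[
E_n:=\bigcup_{j=0}^{n-1}\Big(c_j,\,c_j+\frac{R_1}n\Big),\qquad c_j:=-\frac{R_2}2+\frac{jR_2}n.
\]
This set has measure $R_1$.

\begin{theorem}[{\cite[Theorem~1.6]{ADHR}}]\label{th:frag}
Assume \eqref{bist} and let $0<R_1<L_\infty<R_2$. One can find $\alpha>1$ and $n\ge2$ such that the solution starting from $\alpha\one_{(-R_1/2,R_1/2)}$ goes extinct and the one starting from $\alpha\one_{E_n}$ propagates.
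\end{theorem}

We keep the idea of \cite{ADHR}, namely that diffusion averages out the fragments. One integration by parts replaces their convolution lemma.

\subsection{A counter-example to the mass concentration principle}

Let $w^*$ denote the symmetric non-increasing rearrangement of a function $w\ge0$ vanishing at $\pm\infty$, and let $u$ and $v$ solve \eqref{pde} with data $u_0$ and $u_0^*$. The mass concentration principle is the inequality
\begin{equation}\label{mass}
\int_{-r}^ru^*(t,x)\,dx\le\int_{-r}^rv(t,x)\,dx\qquad(t>0,\ r>0).
\end{equation}
Inequalities of this type hold for several classes of parabolic problems \cite{ATL,Ban}, but \eqref{mass} is false in general \cite{ADHR}. Since Theorem~\ref{th:pos} covers $p=3$ with any coefficient, a cubic polynomial is enough to obtain \cite[Theorem~1.9]{ADHR}.

\begin{corollary}\label{cor}
Let $0<\theta<1/2$. There are $\alpha>1$ and a bounded set $E\subset\R$ such that, for $f(s)=s\,(\alpha s-\theta)(1-\alpha s)$ and $u_0=\one_E$, the solutions $u$ and $v$ are global, take values in $[0,1]$, and satisfy, as $t\to+\infty$,
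\[
u(t,\cdot)\to1/\alpha\ \text{ locally uniformly},\qquad v(t,\cdot)\to0\ \text{ uniformly}.
\]
In particular, for each $r>0$, \eqref{mass} fails for all large $t$.
\end{corollary}

The other counter-example, \cite[Theorem~1.8]{ADHR}, is based on spreading speeds and does not involve $L_\infty$. We do not revisit it.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains the comparison lemma in the box. Together with Subsection~\ref{sec31}, it forms the complete proof of \cite[Theorem~1.4]{ADHR}. Subsection~\ref{sec32} adds the new case $p=3$. Subsections~\ref{sec33} and~\ref{sec34} are devoted to the remaining statements.

\section{Preliminary estimates}\label{sec2}

We use the comparison principle for bounded sub- and supersolutions, on $\R$ or on a half-line. Under \eqref{bist}, it has two immediate consequences for a solution $u$ of \eqref{pde}.
\begin{enumerate}
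\item[(E)] If $\|u(t_0,\cdot)\|_{L^\infty(\R)}<\theta$ for some $t_0$, then $u$ goes extinct.
\item[(P)] If, for some $t_0$ and $\beta>\theta$, one has $u(t_0,\cdot)\ge\beta$ on an interval of length greater than $L^*(\beta)$, then $u$ propagates.
\end{enumerate}
Both follow by comparison from above with a solution of $y'=f(y)$, combined in (P) with Theorem~\ref{th:known}.

Under \eqref{upper}, we set
\[
m:=\frac1{p-1},\qquad k:=\frac{2m(2m+1)}A=\frac{2\,(p+1)}{(p-1)^2A},
\]
and, for $0<L<1$,
\[
Q_L:=[0,L^2]\times[-L,L],\qquad K_L:=1+\Big(\frac{4k}{L^2}\Big)^m.
\]

\begin{lemma}\label{lem:box}
Assume \eqref{bist} and \eqref{upper}, and let $0<L<1$. Let $h\ge0$ be a smooth bounded function on $[0,1]\times\R$ such that
\[
\partial_th\ge\partial_{xx}h+f(h)\ \text{ in }[0,1]\times\R,\qquad h\ge K_L\ \text{ in }Q_L.
\]
Then $u^L_\alpha(1,\cdot)\le h(1,\cdot)$ for every $\alpha>0$.
\end{lemma}

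\begin{proof}
Write $u=u^L_\alpha$. The functions
\[
V(t):=\Big(\frac kt\Big)^m\quad(t>0),\qquad W(x):=\Big(\frac k{(x-L/2)^2}\Big)^m\quad(x>L/2)
\]
satisfy $V'=-(m/k)V^p\ge-AV^p$ and $W''=AW^p$. By \eqref{upper}, $1+V$ and $1+W$ are supersolutions. For all small $\delta>0$, they exceed the bounded function $u$ on $\{t=\delta\}$ and on $\{x=L/2+\delta\}$ respectively. Moreover $u(0,x)=0$ for $x>L/2$. Comparing and letting $\delta\to0$, we get
\[
u\le1+V\ \text{ for }t>0,\qquad u\le1+W\ \text{ for }x>L/2.
\]
Since $V(L^2)\le W(L)=K_L-1$ and $u$ is even in $x$, it follows that $u\le K_L\le h$ on the top and on the two sides of $Q_L$.

As $u(0,x)=0$ for $|x|\ge L$, comparison on the two half-lines $|x|\ge L$ gives $u\le h$ there for $0<t\le L^2$. Hence $u(L^2,\cdot)\le h(L^2,\cdot)$ in the whole of $\R$, and this order persists until $t=1$.
\end{proof}

\section{Proofs of the main results}\label{sec3}

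By (E) and Theorem~\ref{th:known}, Theorem~\ref{th:pos} will follow once we find $L>0$ such that $\|u^L_\alpha(1,\cdot)\|_{L^\infty(\R)}<\theta$ for all $\alpha$. Indeed, this implies $L_\infty\ge L$.

\subsection{Positivity of $L_\infty$: proof of Theorem~\ref{th:pos} for $p>3$ or $A>A^*$}\label{sec31}

\begin{proof}
For $0<L<1$, let
\[
h(t,x):=\frac{2LK_L\,e^{\gamma t}}{\sqrt{t+L^2}}\,\exp\Big(-\frac{x^2}{4(t+L^2)}\Big).
\]
Then $\partial_th-\partial_{xx}h=\gamma h\ge f(h)$, and $h\ge\sqrt2\,e^{-1/4}K_L\ge K_L$ in $Q_L$. Lemma~\ref{lem:box} gives, for all $\alpha>0$,
\[
\|u^L_\alpha(1,\cdot)\|_{L^\infty(\R)}\le2e^\gamma LK_L=2e^\gamma\big(L+(4k)^mL^{1-2m}\big),
\]
which is \eqref{key}.

If $p>3$, then $2m<1$, and the right-hand side is less than $\theta$ for small $L$.

If $A>A^*$, take $L=\theta e^{-\gamma}/4$. Then $4k/L^2=A^*/A<1$, so that $K_L<2$ and $2e^\gamma LK_L<\theta$.
\end{proof}

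\subsection{The critical exponent: proof of Theorem~\ref{th:pos} for $p=3$}\label{sec32}

Now $K_L$ is of order $1/L$, and a small multiple of the heat kernel just fails to cover the box. The absorption allows us to use a slightly more singular Gaussian.

\begin{proof}
Let $\Gamma:=\gamma+A/2$. Using $f(s)\le\gamma s$ for $s\le2$, and \eqref{upper} with $s-1\ge s/2$ for $s\ge2$, we get
\[
f(s)\le\Gamma s-\frac A8\,s^3\quad\text{for all }s\ge0.
\]
Set $\varepsilon:=\theta e^{-\Gamma}/2$ and $\eta:=A\varepsilon^2/128$. Since $A\varepsilon^2<Ae^{-A}<1$, we have $0<\eta<1/2$. For $0<L<1$ and $0\le t\le1$, let
\[
h(t,x):=\varepsilon\,e^{\Gamma t}\,\tau^{-(1+\eta)/2}\,e^{-z},\qquad\tau:=t+L^2,\qquad z:=\frac{(1-\eta)\,x^2}{4\tau}.
\]
One has
\[
\frac{\partial_th}h=\Gamma+\frac1\tau\Big(z-\frac{1+\eta}2\Big),\qquad\frac{\partial_{xx}h}h=\frac{1-\eta}\tau\Big(z-\frac12\Big),
\]
and therefore
\[
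\partial_th-\partial_{xx}h-f(h)\ge\frac h\tau\Big(\eta\,(z-1)+\frac A8\,\tau h^2\Big).
\]
The right-hand side is nonnegative if $z\ge1$. It is also nonnegative if $z<1$, because then $\tau h^2\ge\varepsilon^22^{-\eta}e^{-2}\ge\varepsilon^2/16$, that is, $A\tau h^2/8\ge\eta$. So $h$ is a supersolution.

In $Q_L$ we have $\tau\le2L^2$ and $z\le1/4$, whence $h\ge\varepsilon L^{-1-\eta}/3$. For small $L$, this exceeds $K_L=1+2\sqrt k/L$. Lemma~\ref{lem:box} then yields $u^L_\alpha(1,\cdot)\le\varepsilon e^\Gamma=\theta/2$ for all $\alpha>0$.
\end{proof}

\subsection{Vanishing of $L_\infty$: proof of Theorem~\ref{th:zero}}\label{sec33}

From now on, $G(t,x):=(4\pi t)^{-1/2}e^{-x^2/(4t)}$.

\begin{proof}
Write $u=u^L_\alpha$ and $\mu:=\alpha L$. Since $f(s)\le\gamma s$,
\begin{equation}\label{lin}
u(t,\cdot)\le e^{\gamma t}\,G(t,\cdot)*u_0\le e^\gamma\mu\,t^{-1/2}\quad\text{for }0<t\le1.
\end{equation}
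By (E), $u$ goes extinct if $e^\gamma\mu<\theta$. Thus $\alpha L^*(\alpha)\ge\theta e^{-\gamma}$ for all $\alpha>\theta$.

Next, let $q:=\max(p-1,0)\in[0,2)$ and $\rho:=\sup_{0<s\le1}(-f(s)/s)$. By \eqref{lower}, $f(s)\ge-(\rho+as^q)\,s$ for all $s>0$. With \eqref{lin}, this gives, for $0<t\le1$,
\[
\partial_tu-\partial_{xx}u\ge-c(t)\,u,\qquad c(t):=\rho+a\,(e^\gamma\mu)^q\,t^{-q/2}.
\]
The function $c$ is integrable, with
\[
\int_0^1c(t)\,dt=\rho+a\,b(\mu),\qquad b(\mu):=\frac{2\,(e^\gamma\mu)^q}{2-q}.
\]
Hence $u\exp(\int_0^tc)$ is a bounded supersolution of the heat equation with initial datum $u_0$. Setting $R:=L^*(1)$, we deduce that
\begin{equation}\label{low}
u(1,x)\ge e^{-\rho-ab(\mu)}\,\mu\,G(1,R+1)\quad\text{if }|x|\le R\text{ and }L\le2.
\end{equation}
If $p\le1$, then $b\equiv1$, and we choose $\mu:=e^{\rho+a}/G(1,R+1)$. If $1<p<3$, we choose $\mu:=e^{\rho+1}/G(1,R+1)$ and define $a_*:=1/b(\mu)$, which depends only on $p$ and $f|_{[0,1]}$. In both cases the right-hand side of \eqref{low} is at least $1$. By (P), $u^{\mu/\alpha}_\alpha$ propagates for every $\alpha\ge\mu/2$, and so $\alpha L^*(\alpha)<\mu$ for these $\alpha$.
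\end{proof}

\subsection{Fragmentation: proofs of Theorem~\ref{th:frag} and Corollary~\ref{cor}}\label{sec34}

\begin{proof}[Proof of Theorem~\ref{th:frag}]
Choose $\beta>1$ and $r>0$ with $L^*(\beta)<2r<R_2$, and set $\alpha:=2\beta R_2/R_1$. Since $R_1<L_\infty\le L^*(\alpha)$, the solution $u^{R_1}_\alpha$ goes extinct.

Let $I:=(-R_2/2,R_2/2)$. The function $\alpha\one_{E_n}-2\beta\one_I$ vanishes outside $I$, is bounded by $\alpha$ in absolute value, and has zero integral on each cell $(c_j,c_j+R_2/n)$. Its compactly supported primitive $P_n$ therefore satisfies $|P_n|\le\alpha R_2/n$. Let $u_n$ be the solution starting from $\alpha\one_{E_n}$, and let $\sigma>0$ be such that $f(s)\ge-\sigma s$ in $[0,\alpha]$. By comparison and integration by parts,
\[
u_n(t,\cdot)\ge e^{-\sigma t}\,G(t,\cdot)*(\alpha\one_{E_n})=2\beta e^{-\sigma t}\,G(t,\cdot)*\one_I+e^{-\sigma t}\,\partial_xG(t,\cdot)*P_n.
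\]
Fix $t>0$ so small that the first term is at least $3\beta/2$ in $[-r,r]$. The second term is at most $\alpha R_2/(n\sqrt{\pi t})$ in absolute value, which is less than $\beta/2$ for large $n$. Then $u_n(t,\cdot)\ge\beta$ in $[-r,r]$, and $u_n$ propagates by (P).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $g(s):=s(s-\theta)(1-s)$ satisfies \eqref{bist}, and $g(s)\le-(s-1)^3$ for $s>1$. By Theorem~\ref{th:pos}, $L_\infty>0$ for $g$. Apply Theorem~\ref{th:frag} to $g$, with any $0<R_1<L_\infty<R_2$, and divide the two resulting solutions by $\alpha$. We obtain global solutions $u$ and $v$ of \eqref{pde} for $f(s)=g(\alpha s)/\alpha$, with values in $[0,1]$ and with data $\one_{E_n}$ and $\one_{(-R_1/2,R_1/2)}=(\one_{E_n})^*$. They have the stated limits. Finally, for each $r>0$, as $t\to+\infty$,
\[
\int_{-r}^ru^*(t,x)\,dx\ge\int_{-r}^ru(t,x)\,dx\to\frac{2r}\alpha,\qquad\int_{-r}^rv(t,x)\,dx\to0.\qedhere
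\]
\end{proof}

\end{document}
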